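\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crt}{\mathrm{crt}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
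\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}

\title{Tower Sealing in Hod Mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over a hod mouse with a strong cardinal and a proper class of Woodin cardinals, full Tower Sealing can be forced at any prescribed Woodin cardinal $\delta$ above the strong cardinal, by a collapse of size less than $\delta$. Sargsyan and Trang had obtained Partial Tower Sealing from this hypothesis. It follows that Tower Sealing at a Woodin cardinal is consistent relative to a Woodin limit of Woodin cardinals. We also show that the collapse must depend on $\delta$: no set generic extension of such a mouse satisfies Tower Sealing at all of its Woodin cardinals. This refutes a conjecture of Sargsyan and Trang. We prove their conjecture for the Woodin cardinals that are limits of strong cardinals.
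\end{abstract}

\section{Introduction}

This paper addresses the problems on Woodin's \emph{Tower Sealing} raised by Sargsyan and Trang in \cite[Section 7]{PTS}. Our main result is Theorem \ref{thm:main}, which produces full Tower Sealing in a generic extension of a hod mouse. Theorem \ref{thm:fail} shows that the order of the quantifiers in that theorem cannot be reversed.

We write $\Gamma^\infty$ for the collection of universally Baire sets of reals, and $\Gamma^\infty_g$ for $(\Gamma^\infty)^{V[g]}$. The countable and the full stationary tower at $\delta$ are $\bQ_{<\delta}$ and $\bP_{<\delta}$. A filter is \emph{${<}\delta$-generic} if it is generic for a poset in $V_\delta$.

\begin{definition}\label{def:TS}
Assume that the Woodin cardinals form a proper class, and let $\delta$ be one of them. \emph{Tower Sealing holds at $\delta$} if for every ${<}\delta$-generic $h$ and every $V[h]$-generic $G\subseteq\bQ_{<\delta}$, with generic embedding $j:V[h]\to M$,
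\begin{enumerate}[(1)]
\item $\wp(\bR)\cap L(\Gamma^\infty_h)=\Gamma^\infty_h$, and
\item $j(\Gamma^\infty_h)=\Gamma^\infty_{h*G}$.
\end{enumerate}
\end{definition}

\emph{Partial Tower Sealing} replaces (2) by the demand that there be an elementary map from $L(\Gamma^\infty_{h*G})$ to $L(j(\Gamma^\infty_h))$ that fixes $\Gamma^\infty_{h*G}$ pointwise and matches up the indiscernibles. Every set has a sharp in our context, and under (2) the identity is such a map. So Definition \ref{def:TS} agrees with \cite[Definition 1.1]{PTS}.

Woodin's consistency proofs for Sealing and Tower Sealing use a supercompact cardinal; see \cite[Section 3.4]{Larson}. Sargsyan and Trang \cite{Exact,Iter} brought the bound for Sealing below $\mathsf{WLW}$, the theory $\mathsf{ZFC}$ plus the existence of a Woodin limit of Woodin cardinals. The same bound for Tower Sealing was claimed in \cite{Exact}, and the argument was withdrawn in \cite{PTS}. In its place, \cite[Theorem 1.3]{PTS} starts from a hod mouse with a strong cardinal and a proper class of Woodin cardinals, collapses the successor of the least strong cardinal, and obtains Partial Tower Sealing at every Woodin cardinal. Theorems 6.1 and 6.5 of \cite{PTS} give extensions of this kind in which Tower Sealing holds nowhere. Question 7.1 there asks whether Tower Sealing can hold in a generic extension of a hod mouse at all, and whether it is consistent relative to $\mathsf{WLW}$.

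We obtain the full principle from the same large cardinal hypothesis, by choosing the collapse after $\delta$. Our conventions on least branch (lbr) hod pairs are in Section \ref{sec:hod}.

\begin{theorem}\label{thm:main}
Let $(\P,\Psi)$ be an lbr hod pair such that $\P$ has a strong cardinal and a proper class of Woodin cardinals. Let $\delta$ be any Woodin cardinal of $\P$ above its least strong cardinal. Then there is $\kappa<\delta$ such that for every $\P$-generic $g\subseteq\Col(\omega,\kappa^+)$,
\[
\P[g]\models\text{``Tower Sealing holds at $\delta$''.}
\]
Moreover, in $\P[g]$, clause (2) of Definition \ref{def:TS} also holds for the full tower $\bP_{<\delta}$.
\end{theorem}

The hypothesis is consistent relative to $\mathsf{WLW}$, by the work of Sargsyan and Steel that is quoted for this purpose in \cite{Iter} and \cite[Corollary 1.5]{PTS}. So both parts of the question have a positive answer for Tower Sealing at a Woodin cardinal.

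\begin{corollary}\label{cor:con}
If $\mathsf{WLW}$ is consistent, then so is $\mathsf{ZFC}$ + ``there is a proper class of Woodin cardinals, and Tower Sealing holds at one of them''.
\end{corollary}

Conjecture 7.2 of \cite{PTS} predicts that one collapse can serve for all $\delta$. It states that if $\kappa$ is the least strong cardinal of $\P$ that reflects the class of strong cardinals, then collapsing $\kappa^+$ gives Tower Sealing at every Woodin cardinal. The next theorem refutes this. Unlike the negative results of \cite{PTS}, it places no restriction on the strong cardinals of $\P$.

\begin{theorem}\label{thm:fail}
Let $(\P,\Psi)$ be an lbr hod pair such that $\P$ has a proper class of Woodin cardinals. Let $\nu<\delta$ be Woodin in $\P$, where $\delta$ is not a limit of Woodin cardinals, and let $g$ be ${<}\nu$-generic over $\P$. Then for every $\P[g]$-generic $G\subseteq\bQ_{<\delta}$, with generic embedding $j$,
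\[
\Gamma^\infty_{g*G}\subsetneq j(\Gamma^\infty_g).
\]
In particular, in every set generic extension of $\P$, Tower Sealing fails at a proper class of Woodin cardinals.
\end{theorem}

Thus, unless $\P$ has a Woodin limit of Woodin cardinals, Tower Sealing fails at all but possibly the first of the Woodin cardinals above the forcing. At limit Woodin cardinals we prove the following part of the conjecture.

\begin{theorem}\label{thm:reflect}
Let $(\P,\Psi)$ and $\delta$ be as in Theorem \ref{thm:main}, and let $\kappa<\delta$ be at least the first strong cardinal of $\P$. Suppose that in $\P$ one of the following holds.
\begin{enumerate}[(1)]
\item $\kappa$ reflects the class of strong cardinals, and $\delta$ is a limit of strong cardinals.
\item $\P|\delta\models$ ``$\kappa$ reflects the class of strong cardinals'', and $\delta$ is a limit of Woodin cardinals.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main} holds for $\kappa$.
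\end{theorem}

\begin{remark}
Collapsing $V_{\kappa+1}$, so that all functions from $\kappa$ to $V_\kappa$ lie in every elementary hull, is a device from Woodin's generic absoluteness arguments. It also drives the derived model representations in \cite{Iter} and \cite{MS}, and Claim \ref{claim:hull} below is an instance of it. The obstacle in a mouse is that the resulting hull need not belong to the relevant short extender ultrapower. We overcome this by a genericity iteration of the ultrapower. For the negative result, Lemma \ref{lem:sep} adapts Woodin's method of deriving measures on a tree $T$ from $T$-strong embeddings (see \cite{Larson,DMT}). The new ingredient there is Lemma \ref{lem:unique}, a uniqueness property of pullback strategies.
\end{remark}

Section \ref{sec:prelim} collects background material. Section \ref{sec:capture} proves the main capturing lemma, and Section \ref{sec:TS} deduces Theorems \ref{thm:main} and \ref{thm:reflect} from it. Theorem \ref{thm:fail} is proved in Section \ref{sec:fail}. Section \ref{sec:questions} records what remains open.

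\section{Preliminaries}\label{sec:prelim}

In the first two subsections we assume $\mathsf{ZFC}$ and a proper class of Woodin cardinals.

\subsection{Homogeneous and universally Baire sets}

We identify $\bR$ with $\omega^\omega$. We need the usual notions for sets $W\subseteq\xi^\omega$, where $\xi$ is an infinite ordinal, which we regard as part of the data of $W$. Such a set is \emph{$\rho$-universally Baire} if $W=p[T]$ for some \emph{$\rho$-absolutely complementing} pair $(T,S)$ of trees on $\xi\times\mathrm{Ord}$. This means that the two projections are complementary in every extension by a poset of size at most $\rho$. For such an extension $V[h]$ we put $W_h=p[T]^{V[h]}$. If this holds for all $\rho$, then $W$ is \emph{universally Baire}.

By the absoluteness of wellfoundedness, trees with disjoint projections in a transitive model of $\mathsf{ZFC}$ have disjoint projections in all larger ones. For the same reason, $W_h$ does not depend on the trees, $W\mapsto W_h$ commutes with Boolean operations and continuous preimages, and
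\begin{equation}\label{eq:nonempty}
W_h\neq\emptyset\ \Longrightarrow\ W\neq\emptyset.
\end{equation}
If $\lambda>\xi,\rho$ is inaccessible, then the trees can be chosen in $V_\lambda$.

A tower of countably complete measures $\la\mu_n:n<\omega\ra$ is \emph{wellfounded} if the direct limit of its ultrapowers is wellfounded. Equivalently, whenever $X_n\in\mu_n$ for all $n$, there is $w$ with $w\rest n\in X_n$ for all $n$. We let $\Hom^\xi_\gamma$ consist of the sets of the form
\[
\{z\in\xi^\omega:\la\mu_{z\rest n}:n<\omega\ra\text{ is wellfounded}\},
\]
where $\la\mu_s:s\in\xi^{<\omega}\ra$ is a homogeneity system of $\gamma$-complete measures. The members of $\Hom^\xi_\infty=\bigcap_\gamma\Hom^\xi_\gamma$ are called \emph{homogeneous}. We use the following results of Martin, Solovay, Steel and Woodin; see \cite{DMT,PD}.

\begin{enumerate}[(I)]
\item $\Hom^\xi_\gamma=\Hom^\xi_\infty$ for all sufficiently large $\gamma$, and $\Hom^\omega_\infty=\Gamma^\infty$.
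\item Suppose that $\gamma>\xi,\rho$ is inaccessible and that $B\subseteq\xi^\omega\times\bR$ has a $\gamma$-complete homogeneity system. Then $B$ and $\exists^{\bR}B$ are $\rho$-universally Baire. In an extension $V[h]$ by a poset of size at most $\rho$, the same system defines $B_h$, and $(\exists^{\bR}B)_h=\exists^{\bR}(B_h)$.
\item The homogeneous sets are closed under Boolean operations and continuous preimages.
\end{enumerate}

For $\sigma:\omega^{<\omega}\to\xi$, $x\in\bR$ and $W\subseteq\xi^\omega$, put
\[
\sigma_x=\la\sigma(x\rest n):n<\omega\ra,\qquad W(\sigma)=\{x\in\bR:\sigma_x\in W\}.
\]
If $W$ is universally Baire, then $W(\sigma)\in\Gamma^\infty$. Conversely, one set $W$ in the ground model can code many universally Baire sets of a generic extension.

\begin{lemma}\label{lem:code}
Let $\xi$ be an infinite cardinal, $\bP$ a poset of size at most $\xi$, and $I$ a set of at most $\xi$ many $\bP$-names. There is $W\in\Hom^\xi_\infty$ such that whenever $h\subseteq\bP$ is generic, $\dot A\in I$ and $\dot A^h\in\Gamma^\infty_h$, we have $\dot A^h=W_h(\sigma)$ for some $\sigma\in V[h]$.
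\end{lemma}

\begin{proof}
Take an inaccessible $\gamma>\xi$ with $\Hom^\xi_\gamma=\Hom^\xi_\infty$. For each $\dot A\in I$, choose a name which is forced to be a $\gamma$-complete homogeneity system for $\dot A$ if $\dot A$ is universally Baire. We may use one ordinal as the support of all these systems. By the Levy--Solovay theorem, each measure in them is generated by a $\gamma$-complete measure of $V$. At most $\xi$ measures of $V$ are forced by some condition to occur in this way. List them as $\la\mu_\iota:\iota<\xi\ra$, and let
\[
W=\{z\in\xi^\omega:\la\mu_{z(n)}:n<\omega\ra\text{ is a wellfounded tower}\}.
\]
Then $W\in\Hom^\xi_\gamma$, and $W_h$ has the same definition in $V[h]$. Let $\sigma(s)$ be an index of the measure that the system for $\dot A^h$ assigns to $s$.
\end{proof}

\subsection{The stationary tower}

Let $\delta$ be Woodin, let $G$ be generic for $\bQ_{<\delta}$ or $\bP_{<\delta}$, and let $j:V\to M$ be the generic embedding. We recall the following facts from \cite{Larson}. The model $M$ is closed under $\omega$-sequences in $V[G]$. A condition $a$ belongs to $G$ if and only if $j[\bigcup a]\in j(a)$. Each element of $M$ has the form $[f]_G=j(f)(j[\bigcup a])$, where $f\in V$ is a function on some $a\in G$. For $\bQ_{<\delta}$ we also have $j(\omega_1)=\delta=\omega_1^{V[G]}$. Transporting a condition along a bijection gives an equivalent condition, so in density arguments we may assume that $\bigcup a$ is an ordinal.

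\begin{lemma}\label{lem:tower}
If $W\subseteq\xi^\omega$ is universally Baire in $V$ and $\sigma:\omega^{<\omega}\to\xi$ is in $V[G]$, then $j(W)(j\circ\sigma)=W_G(\sigma)$. Consequently $\Gamma^\infty_G\subseteq j(\Gamma^\infty)$.
\end{lemma}

\begin{proof}
Let $(T,S)$ be a $\delta$-absolutely complementing pair for $W$, and let $z\in\xi^\omega\cap V[G]$. Then $j\circ z\in M$. If $z\in p[T]$ then $j\circ z\in p[j(T)]$, and if $z\in p[S]$ then $j\circ z\in p[j(S)]$. So $z\in W_G$ if and only if $j\circ z\in j(W)$, which gives the equality. By Lemma \ref{lem:code}, each set in $\Gamma^\infty_G$ has the form $W_G(\sigma)$. Since $j\circ\sigma\in M$, the inclusion follows.
\end{proof}

\subsection{Hod mice}\label{sec:hod}

Our hod pairs are the lbr hod pairs of \cite{Steel}. They are countable and have scope $\mathrm{HC}$ in a background model of $\mathsf{AD}^+$. Fix such a pair $(\P,\Psi)$, where $\P$ satisfies $\mathsf{ZFC}$ and has a proper class of Woodin cardinals. As is customary, the strongness and Woodinness of cardinals in a mouse are understood to be witnessed by total extenders on its sequence, and by an \emph{extender of $\P$} we mean such an extender. We write $i_E$ for the ultrapower map of $E$. If $\mathcal S$ is the class of strong cardinals, then $\kappa$ \emph{reflects} $\mathcal S$ if for every $\beta$ there is an extender $E$ with $\crt(E)=\kappa$, $\beta\leq i_E(\kappa)$, $V_\beta\subseteq\Ult(V,E)$ and $i_E(\mathcal S)\cap\beta=\mathcal S\cap\beta$.

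A map $\pi:(\Q,\Lambda)\to(\R,\Omega)$ is \emph{elementary} if it is elementary from $\Q$ to $\R$ and $\Lambda$ is the pullback $\Omega^\pi$. We need the following results from \cite[Chapter 9 and Section 11.1]{Steel}, and only for pairs whose models satisfy $\mathsf{ZFC}$.

\begin{enumerate}
\item[(H1)] If $(\R,\Omega)$ is a hod pair and $\pi:\Q\to\R$ is elementary, then $(\Q,\Omega^\pi)$ is a hod pair. Iteration maps and copy maps are elementary maps of pairs.
\item[(H2)] (Comparison) The mouse order $\leq^*$ prewellorders the hod pairs. An elementary map from one pair to another shows that the first is $\leq^*$ the second. A pair is $\equiv^*$ each of its nondropping iterates. Two $\equiv^*$-equivalent pairs iterate to a common pair by $\lambda$-separated trees whose main branches do not drop.
\item[(H3)] (Dodd--Jensen) An iteration map between two pairs is pointwise least, on the ordinals, among the elementary maps between these pairs.
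\item[(H4)] For $\xi,\lambda\in\P$, the restriction of $\Psi$ to the finite stacks of normal trees that are based on $\P|\xi$ and lie in $\P|\lambda$ is an element of $\P$.
\end{enumerate}

Clause (1) of Definition \ref{def:TS} will come from the following consequence of the Sealing theorem in \cite{Iter}; see also \cite[Section 4]{PTS}.

\begin{theorem}[Sargsyan--Trang]\label{thm:sealing}
If $\kappa_0$ is the least strong cardinal of $\P$ and $g_0\subseteq\Col(\omega,\kappa_0^+)$ is $\P$-generic, then every set generic extension of $\P[g_0]$ satisfies $\wp(\bR)\cap L(\Gamma^\infty)=\Gamma^\infty$.
\end{theorem}

From here to the end of Section \ref{sec:TS} we work inside $\P$, and call its universe $V$. The next lemma is Woodin's genericity theorem, combined with (H4).

\begin{lemma}\label{lem:absorb}
Let $N$ be $V$ or $\Ult(V,E)$, where $E$ is an extender of $\P$. Let $\nu$ be Woodin in $N$, let $\theta<\nu$, and let $X\in V$. Then there are an elementary map $\ell:N\to N'$ into an inner model, definable in $V$, and a set $c\in V$ such that
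\begin{enumerate}[(1)]
\item $\crt(\ell)>\theta$ and $\mathrm{rank}(X)<\ell(\nu)$, and
\item $c$ is generic over $N'$ for a poset of size $\ell(\nu)$ in $N'$, and $X\in N'[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Code $X$ by a subset of an ordinal $\rho>\mathrm{rank}(X)$. Iterate a normal measure of $N$ with critical point in $(\theta,\nu)$ until the image of its critical point exceeds $\rho$. Above that image, carry out the genericity iteration for the extender algebra with $\rho$ generators at the image of $\nu$, so as to make the code generic (\cite[Section 7.2]{Outline}, \cite{Farah}). Preceded by $E$ when $N\neq V$, these steps form a finite stack based on a proper initial segment of $\P$. By (H4), the branches chosen by $\Psi$ are available in $V$ up to any prescribed length. So the construction, and the usual proof that it terminates, take place in $V$.
\end{proof}

It follows that being universally Baire is a local property.

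\begin{lemma}\label{lem:local}
Let $\nu$ be Woodin, $\xi<\nu$, and $g$ be ${<}\nu$-generic (possibly trivial). In $V[g]$, every $\nu$-universally Baire subset of $\xi^\omega$ is universally Baire.
\end{lemma}

\begin{proof}
Let $(T,S)\in V[g]$ be a $\nu$-absolutely complementing pair, and let $\rho>\nu$ be a cardinal. Apply Lemma \ref{lem:absorb} to $N=V$ and $X=V_{\rho+\omega}$, with $\theta$ above $\xi$ and the rank of the poset for $g$. Lift $\ell$ to a map $V[g]\to N'[g]$.

Let $h\subseteq\Col(\omega,\rho)$ be $V[g]$-generic. Each $z\in\xi^\omega\cap V[g][h]$ has a name in $X$, so it lies in $N'[g][c][h]$. By the product lemma, this model is a generic extension of $N'[g]$ by a poset of size $\ell(\nu)$. Hence $z$ lies in exactly one of $p[\ell(T)]$ and $p[\ell(S)]$. So $(\ell(T),\ell(S))$ is $\rho$-absolutely complementing in $V[g]$. Finally, $p[T]\subseteq p[\ell(T)]$ and $p[S]\subseteq p[\ell(S)]$, so $p[T]=p[\ell(T)]$ in $V[g]$.
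\end{proof}

\section{Capturing universally Baire sets in an ultrapower}\label{sec:capture}

To show that a set $[f]_G\in j(\Gamma^\infty)$ is universally Baire in $V[G]$, we look for a condition that forces it to have the form $j(W)(j\circ\sigma)$.

\begin{definition}\label{def:capture}
Let $a$ be stationary in $\wp(\alpha)$, let $f:a\to\wp(\bR)$, and let $W\subseteq\xi^\omega$ with $\xi\geq\alpha$. Let $b(a,f,W)$ be the set of all $Y\subseteq\xi$ such that
\begin{enumerate}[(1)]
\item $Y\cap\alpha\in a$ and $|Y|\leq|Y\cap\alpha|+\aleph_0$, and
\item $f(Y\cap\alpha)=W(\sigma)$ for some $\sigma:\omega^{<\omega}\to Y$.
\end{enumerate}
We say that $W$ \emph{captures} $(a,f)$ if $b(a,f,W)$ is stationary in $\wp(\xi)$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $E$ be an extender of $\P$ with critical point $\kappa$, and let $i:V\to N$ be its ultrapower map. Let $\lambda\in(\kappa,i(\kappa)]$ be inaccessible, with $V_\lambda\subseteq N$. Assume the following.
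\begin{enumerate}[(1)]
\item $h$ is generic for some $\bP\in V_\lambda$, and $V_{\kappa+1}$ is countable in $V[h]$.
\item $\kappa\leq\xi<\lambda$, $W\in\Hom^\xi_\infty$, and $W$ is universally Baire in $N$.
\item In $V[h]$, $\alpha<\lambda$, $a$ is stationary in $\wp(\alpha)$, and $f$ is a function on $a$ each of whose values has the form $W_h(\sigma)$.
\end{enumerate}
Then $N[h]\models$ ``$i(W)_h$ captures $(a,f)$''.
\end{lemma}

\begin{proof}
Since $V_\lambda[h]\subseteq N[h]$, we have $a,f\in N[h]$, and $V[h]$ and $N[h]$ compute the same $W_h$. Note that $\alpha<i(\xi)$.

Let $H:i(\xi)^{<\omega}\to i(\xi)$ belong to $N[h]$, and let $\dot H\in N$ be a name for it. We write $\cl_H(u)$ for the closure of a set $u$ under $H$. We must find in $N[h]$ a member of $b(a,f,i(W)_h)$ that is closed under $H$.

Fix a large inaccessible $\theta$. As $a$ is stationary, there is $Y\prec(V_\theta[h],\in,V_\theta)$ in $V[h]$ such that $E,\bP,h,\dot H,\alpha\in Y$ and $y=Y\cap\alpha$ belongs to $a$. The ground model set $V_{\kappa+1}$ is a countable element of $Y$, so $V_{\kappa+1}\subseteq Y$.

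\begin{claim}\label{claim:hull}
$\cl_H(y\cup i[\xi])\cap\alpha=y$.
\end{claim}

\begin{proof}
Let
\[
X=\{i(u)(s): s\in Y\cap[i(\kappa)]^{<\omega}\text{ and }u\in V\text{ is a function on }[\kappa]^{|s|}\}.
\]
By \L o\'s's theorem, $X\prec N$. Clearly $\ran(i)\subseteq X$. Also $Y\cap N\subseteq X$, because $E\in Y$ and so every element of $Y\cap N$ has a representation $i(u)(s)$ with $u,s\in Y$.

Suppose that $i(u)(s)\in V_\lambda$, where $s\in Y$. As $\lambda\leq i(\kappa)$, we may take $u$ to have values in $V_\kappa$. Then $u\in V_{\kappa+1}\subseteq Y$, and therefore $i(u)(s)\in Y$. This shows that $X\cap V_\lambda\subseteq Y$.

Now let $\zeta<\alpha$ be the value of a finite composition of $H$ at arguments from $y\cup i[\xi]$. These arguments belong to $X$, as do $\dot H$, $\bP$ and $\alpha$. So $X$ contains the set of all $(p,\zeta')\in\bP\times\alpha$ such that $p$ forces over $N$ that this value is $\zeta'$. That set lies in $V_\lambda$, hence in $Y$. Since $h\in Y$, we get $\zeta\in Y$.
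\end{proof}

Let $A=f(y)$, and fix $\sigma\in V[h]$ with $A=W_h(\sigma)$. Then $\sigma\in N[h]$, so $A$ is universally Baire in $N[h]$ by (2), and hence homogeneous there. Working in $N[h]$, let $k$ range over the functions from $\omega^{<\omega}$ to $i(\xi)$, and put
\begin{align*}
C&=\{k:\cl_H(y\cup\ran(k))\cap\alpha=y\},\\
B&=\{(k,x):\text{exactly one of }k_x\in i(W)_h\text{ and }x\in A\text{ holds}\},\\
D&=C\setminus\exists^{\bR}B=\{k\in C:i(W)_h(k)=A\}.
\end{align*}
The set $C$ is closed, and $B$ is homogeneous by (III). By (II), $D$ is universally Baire in $N[h]$. Moreover, its interpretation in a generic extension is given by the same definition, applied to the interpretations of $i(W)_h$ and $A$.

\begin{claim}\label{claim:D}
$D$ is nonempty in $N[h]$.
\end{claim}

\begin{proof}
The natural candidate $i\circ\sigma$ need not lie in $N[h]$. We therefore apply Lemma \ref{lem:absorb} to $N$ and the set $i\rest\xi$. This gives $\ell:N\to N'$ and $c\in V$, where we take $\crt(\ell)$ to be above $i(\xi)$ and the rank of $\dot H$. Lift $\ell$ to a map $N[h]\to N'[h]$. It fixes $H$, $y$ and $A$.

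Let $K=N'[h][c]$. By the product lemma, $K$ is a generic extension of $N'[h]$. We have $V_\lambda[h]\subseteq K\subseteq V[h]$. Thus $K$, $N'[h]$ and $V[h]$ have the same reals, and the interpretation of $A$ in $K$ is $A$ itself. Also $k=i\circ\sigma$ belongs to $K$. We show that $k\in\ell(D)_c$.

By Claim \ref{claim:hull}, $k\in\ell(C)_c$. Choose in $V$ a $\rho$-absolutely complementing pair $(T,S)$ for $W$, where $\rho$ exceeds the size in $N'$ of the poset that adds $h$ and $c$. The interpretation of $\ell(i(W))$ in $K$ is then $p[\ell(i(T))]$, and its complement is $p[\ell(i(S))]$. For a real $x$ of $K$ we have $k_x=\ell\circ i\circ\sigma_x$, and hence
\begin{align*}
x\in A&\ \Longrightarrow\ \sigma_x\in p[T]\ \Longrightarrow\ k_x\in p[\ell(i(T))],\\
x\notin A&\ \Longrightarrow\ \sigma_x\in p[S]\ \Longrightarrow\ k_x\in p[\ell(i(S))].
\end{align*}
The statements on the right are absolute to $K$. So there is no real $x\in K$ with $(k,x)\in\ell(B)_c$, and $k\in\ell(D)_c$.

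By \eqref{eq:nonempty} in $N'[h]$, the set $\ell(D)$ is nonempty. By elementarity, so is $D$.
\end{proof}

Take $k\in D$ in $N[h]$. Then $\cl_H(y\cup\ran(k))$ is closed under $H$ and belongs to $b(a,f,i(W)_h)$.
\end{proof}

\section{Tower Sealing}\label{sec:TS}

We continue to work in $\P$, and fix a Woodin cardinal $\delta$. The following property of $\kappa$ lets us bring the conclusion of Lemma \ref{lem:key} back from $N$ to $V$.

\begin{definition}\label{def:good}
A cardinal $\kappa<\delta$ is \emph{$\delta$-good} if for cofinally many inaccessible $\lambda<\delta$ there is an extender of $\P$ with critical point $\kappa$ whose ultrapower map $i:V\to N$ satisfies $\lambda\leq i(\kappa)$, $V_\lambda\subseteq N$, and the following two conditions.
\begin{enumerate}[(a)]
\item Every $W\in V_\lambda$ that is universally Baire in $V$ is universally Baire in $N$.
\item Let $\varphi$ be $\Sigma_2$ and $r\in V_\lambda$. If $V^N_{i(\delta)}\models\varphi(W,r)$ for some $W$ that is universally Baire in $N$, then $V_\lambda\models\varphi(W',r)$ for some $W'$ that is universally Baire in $V$.
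\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
The $\delta$-good cardinals are unbounded in $\delta$. Under either hypothesis of Theorem \ref{thm:reflect}, $\kappa$ is $\delta$-good.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of universally Baire $W\in V_\delta$. Let $\mathcal C$ be the set of inaccessible $\lambda<\delta$ with $(V_\lambda,\in,\mathcal A\cap V_\lambda)\prec(V_\delta,\in,\mathcal A)$. As $\delta$ is Mahlo, $\mathcal C$ is unbounded. As $\delta$ is Woodin, unboundedly many $\kappa<\delta$ are ${<}\delta$-strong with respect to the pair $(\mathcal A,\mathcal C)$. Given such a $\kappa$ and $\lambda\in\mathcal C$ above it, choose an extender in $V_\delta$ that witnesses this strongness past $\lambda$. Then $i(\delta)=\delta$ and $\lambda\in i(\mathcal C)$, so
\[
(V_\lambda,\in,\mathcal A\cap V_\lambda)=(V_\lambda,\in,i(\mathcal A)\cap V_\lambda)\prec(V^N_\delta,\in,i(\mathcal A)).
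\]
This gives (a) and (b).

Now assume one of the hypotheses of Theorem \ref{thm:reflect}. Every strong cardinal is a limit of Woodin cardinals, because the latter form a proper class. So in both cases $\delta$ is a limit of Woodin cardinals. Let $\lambda\in(\kappa,\delta)$ be strong in the first case, and ${<}\delta$-strong in the second. There are cofinally many such $\lambda$. In both cases we get $i:V\to N$ with critical point $\kappa$ such that $\lambda<i(\kappa)$, $V_\lambda\subseteq N$, and $\lambda$ is ${<}i(\delta)$-strong in $N$. Therefore
\begin{equation}\label{eq:sigma2}
V_\lambda\prec_{\Sigma_2}V^N_{i(\delta)},
\end{equation}
and both of these models have a proper class of Woodin cardinals.

For $W\subseteq\xi^\omega$, let $\psi(W)$ be the $\Sigma_2$ statement that $W$ is $\nu$-universally Baire for some Woodin $\nu>\xi$. By Lemma \ref{lem:local} and the elementarity of $i$, $\psi(W)$ implies that $W$ is universally Baire, both in $V$ and in $N$. If $W\in V_\lambda$ is universally Baire in $V$, then $V_\lambda\models\psi(W)$, which gives (a). If $W$ is as in (b), then $V^N_{i(\delta)}\models\varphi(W,r)\wedge\psi(W)$, and \eqref{eq:sigma2} provides $W'$.
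\end{proof}

The next theorem does not require a strong cardinal in $\P$.

\begin{theorem}\label{thm:equal}
Let $\kappa$ be $\delta$-good, and let $h$ be ${<}\delta$-generic with $(\kappa^+)^V$ countable in $V[h]$. Let $G$ be $V[h]$-generic for $\bQ_{<\delta}$ or for $\bP_{<\delta}$, with generic embedding $j:V[h]\to M$. Then $j(\Gamma^\infty_h)=\Gamma^\infty_{h*G}$.
\end{theorem}

\begin{proof}
Let $\bP\in V_\delta$ be the poset for $h$. Since $\mathsf{GCH}$ holds in $V$, the set $V_{\kappa+1}$ is countable in $V[h]$. Fewer than $\delta$ names suffice to name all sets of reals of $V[h]$. So Lemma \ref{lem:code} gives $\xi\in[\kappa,\delta)$ and $W\in\Hom^\xi_\infty$ such that each set in $\Gamma^\infty_h$ has the form $W_h(\sigma)$.

Let $a$ be a condition in the tower of $V[h]$ with $\bigcup a=\alpha$ an ordinal, and let $f:a\to\Gamma^\infty_h$ be in $V[h]$. We find $b\leq a$ forcing that $[f]_G\in\Gamma^\infty_{h*G}$. By genericity and Lemma \ref{lem:tower}, this suffices.

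Fix names $\dot a,\dot f\in V_\delta$ for $a$ and $f$. Choose $\lambda$ and $i:V\to N$ as in Definition \ref{def:good}, with $\bP,\xi,W,\dot a,\dot f\in V_\lambda$. By (a), Lemma \ref{lem:key} applies. So some $q\in h$ forces over $N$ that the interpretation of $i(W)$ captures $(\dot a,\dot f)$. Consider the following property of a set $W'$:
\begin{quote}
there is a $|\bP|$-absolutely complementing pair $(T,S)$ such that $W'=p[T]$ and $q$ forces that $p[T]$ captures $(\dot a,\dot f)$.
\end{quote}
This can be verified in any sufficiently high rank initial segment of the universe, so it is $\Sigma_2$ in parameters from $V_\lambda$. It holds of $i(W)$ in $V^N_{i(\delta)}$. By (b), it holds in $V_\lambda$ of some $W'\subseteq(\xi')^\omega$ that is universally Baire in $V$.

Thus $b=b(a,f,W'_h)$ is stationary in $V[h]$, and $\xi'<\delta$. If $a$ consists of countable sets, then so does $b$. Hence $b$ is a condition below $a$ in the relevant tower.

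Suppose $b\in G$. Then $j[\xi']\in j(b)$, and $j[\xi']\cap j(\alpha)=j[\alpha]$. By the definition of $b$, there is $k:\omega^{<\omega}\to j[\xi']$ in $M$ with $[f]_G=j(W'_h)(k)$. Write $k=j\circ\sigma$. Lemma \ref{lem:tower} gives
\[
[f]_G=W'_{h*G}(\sigma)\in\Gamma^\infty_{h*G}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:reflect}]
Let $\kappa_0$ be the least strong cardinal. By Lemma \ref{lem:good}, it is enough to treat a $\delta$-good $\kappa\geq\kappa_0$. Let $g\subseteq\Col(\omega,\kappa^+)$ be generic. Every ${<}\delta$-generic extension of $\P[g]$ is a generic extension of $\P[g_0]$ for some generic $g_0\subseteq\Col(\omega,\kappa_0^+)$. So Theorem \ref{thm:sealing} gives clause (1) of Definition \ref{def:TS}. Theorem \ref{thm:equal} gives clause (2), for both towers.
\end{proof}

\section{Failure of Tower Sealing}\label{sec:fail}

We prove Theorem \ref{thm:fail} by finding one set in $j(\Gamma^\infty_g)$ to which every set in $\Gamma^\infty_{g*G}$ is Wadge reducible. That set comes from the following separation lemma, which does not involve mice.

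\begin{lemma}\label{lem:sep}
Assume $\mathsf{ZFC}$ and a proper class of Woodin cardinals. Let $\delta$ be Woodin, and suppose that $\Hom^\omega_\gamma=\Gamma^\infty$ for some $\gamma<\delta$. Let $Z\in V_\delta$, and let $T_0,T_1$ be trees on $Z\times\mathrm{Ord}$ with disjoint projections. Let $G\subseteq\bQ_{<\delta}$ be generic, with embedding $j:V\to M$. Then there is $U\subseteq Z^\omega$ which is universally Baire in $M$ and such that, in $V[G]$,
\[
p[T_0]\subseteq U\quad\text{and}\quad U\cap p[T_1]=\emptyset.
\]
\end{lemma}

\begin{proof}
Every $t\in Z^\omega\cap V[G]$ is hereditarily countable in $M$, so $t=[f]_G$ for some $f\in V_\delta$. For each such $f$, choose a name that is forced to witness $[f]_G\in p[T_0]$ if there is any witness. The coordinates of these names have at most $\delta$ possible values altogether. After passing to a subtree with the same projection in $V[G]$, and relabelling, we may therefore assume that $T_0$ is a tree on $Z\times\delta$.

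Let $\kappa<\delta$ be ${<}\delta$-strong with respect to $T_0$, with $\gamma,Z\in V_\kappa$. For $s\in Z^n$ put $T_0(s)=\{u\in\kappa^n:(s,u)\in T_0\}$. Let $m$ be the set of all $\kappa$-complete measures on $\kappa^{<\omega}$ in $V$. Define $U$ to be the set of $t\in Z^\omega\cap V[G]$ for which there is a tower $\la\mu_n:n<\omega\ra\in m^\omega\cap V[G]$ such that
\begin{enumerate}[(i)]
\item $T_0(t\rest n)\in\mu_n$ for all $n$, and
\item $\la j(\mu_n):n<\omega\ra$ is wellfounded in $M$.
\end{enumerate}
The sets $Z$, $m$, $j\rest m$ and the map $s\mapsto T_0(s)$ are countable in $V[G]$. So they belong to $M$ and are countable there. In $M$, the set of pairs $(t,\vec\mu)$ as above is thus a set of reals with a $j(\kappa)$-complete homogeneity system. Since $\kappa>\gamma$, it is homogeneous in $M$. By (II), $U$ is universally Baire in $M$.

Suppose $(t,w)\in[T_0]$ in $V[G]$. As $\delta=\omega_1^{V[G]}$, the range of $w$ is bounded in $\delta$. Take an extender $F\in V$ with critical point $\kappa$ that is strong with respect to $T_0$ past this bound, and let
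\[
\mu_n=\{X\subseteq\kappa^{<\omega}:w\rest n\in i_F(X)\},
\]
computed in $V$. Then (i) holds. The ultrapower of $M$ by $\la j(\mu_n):n<\omega\ra$ embeds into $\Ult(M,j(F))$, so (ii) holds. Hence $t\in U$.

Conversely, suppose $t\in U$. Applying (ii) to the sets $j(T_0(t\rest n))$ shows that $j\circ t\in p[j(T_0)]$. If also $t\in p[T_1]$, then $j\circ t\in p[j(T_1)]$. This is impossible, because $j(T_0)$ and $j(T_1)$ have disjoint projections.
\end{proof}

To find suitable trees $T_0$ and $T_1$, we return to the hod pair $(\P,\Psi)$ and the background universe. We first recall some standard properties of $\lambda$-separated trees; see \cite[Section 4.4]{Steel}. These are the normal trees in which the extender used at each stage $\gamma$ is $E_\gamma^+$, the plus version of an extender $E_\gamma$ on the sequence of the model $\M_\gamma$.

Let $\U$ be such a tree on $\Q$, with last model $\R$. For each $\gamma$ before the last node, $\lh(E_\gamma)$ is a cardinal of $\R$, and it is the place of the least disagreement between $\M_\gamma$ and $\R$. In particular,
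\begin{equation}\label{eq:determined}
\M_\gamma\text{ and }\R\text{ determine }E_\gamma.
\end{equation}
If $\gamma$ is a limit node, then every subset of $\delta(\U\rest\gamma)$ in $\R$ belongs to $\M_\gamma$. We also use the branch uniqueness theorem of Martin and Steel (see \cite[Section 6]{Outline}): if a normal tree $\mathcal T$ has distinct cofinal wellfounded branches $b$ and $c$, then $\delta(\mathcal T)$ is Woodin over the common part model with respect to all subsets of $\delta(\mathcal T)$ in $\M_b\cap\M_c$.

Suppose now that the main branch of $\U$ does not drop, and let $\pi:\Q\to\R$ be its embedding. Let $\theta=(\chi^{++})^\Q$ for some cardinal $\chi$ of $\Q$. Let $\alpha(\U,\theta)$ be the least node $\alpha$ of the main branch such that either $\alpha$ is last or $\crt(i^\U_{\alpha,\infty})>i^\U_{0,\alpha}(\theta)$. Critical points are limit cardinals. So each extender used on the branch to $\alpha$ has critical point at most the current image of $\chi$, and hence has length less than $\pi(\theta)$. On the other hand, $i^\U_{0,\alpha}(\theta)=\pi(\theta)$, and $\M_\alpha$ agrees with $\R$ past this ordinal. Since lengths increase in $\U$, and generators are not moved along branches, we get the following.
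\begin{enumerate}
\item[(A)] $\alpha$ is the least node of $\U$ such that either $\alpha$ is last or $\lh(E_\alpha)>\pi(\theta)$.
\item[(B)] $i^\U_{0,\alpha}:\Q\to\M_\alpha$ is the ultrapower map of the extender of length $\pi(\theta)$ derived from $\pi$. In particular, it depends only on $\pi\rest\wp(\theta)^\Q$, and it agrees with $\pi$ on $\theta$.
\end{enumerate}

\begin{lemma}\label{lem:unique}
Let $F_0,F_1$ be extenders of $\P$ with the same critical point $\kappa$, and suppose that $\kappa$ is not a limit of Woodin cardinals of $\P$. For $e<2$ let $N_e=\Ult(\P,F_e)$, with tail strategy $\Psi_e$. Suppose that $i:\P\to\Q$ and $k_e:\Q\to N_e$ are elementary, that $k_e\circ i=i_{F_e}$, and that
\[
\Q=\{i(u)(s):u\in\P,\ s\in i(\kappa)^{<\omega}\}.
\]
Then $\Psi_0^{k_0}=\Psi_1^{k_1}$.
\end{lemma}

\begin{proof}
Let $\Lambda_e=\Psi_e^{k_e}$. By (H1), $(\Q,\Lambda_e)$ is a hod pair, and $i:(\P,\Psi)\to(\Q,\Lambda_e)$ is elementary. So
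\[
(\P,\Psi)\leq^*(\Q,\Lambda_e)\leq^*(N_e,\Psi_e)\equiv^*(\P,\Psi).
\]
By (H2), there are $\lambda$-separated trees $\U_e$ on $(\Q,\Lambda_e)$ with a common last pair $(\R,\Omega)$ and main branch embeddings $\pi_e:\Q\to\R$. Since $\Lambda_e=\Omega^{\pi_e}$, it suffices to show that $\pi_0=\pi_1$. By the assumption on $\Q$, this follows from the next two claims.

\begin{claim}\label{claim:DJ}
$\pi_0\circ i=\pi_1\circ i$.
\end{claim}

\begin{proof}
Iterate $(\R,\Omega)$ and $(\P,\Psi)$ to a common pair $(\R^*,\Omega^*)$, with iteration maps $\tau:\R\to\R^*$ and $\pi:\P\to\R^*$. Fix $e<2$, and let $\rho=\tau\circ\pi_e\circ i$. By (H3), $\pi\leq\rho$ on the ordinals.

Copy the stack that leads from $\Q$ through $\R$ to $\R^*$ onto $N_e$, using $k_e$. This gives an iteration map $\pi^*:N_e\to N^*$ and an elementary map of pairs $k^*:\R^*\to N^*$ such that
\[
k^*\circ\rho=\pi^*\circ k_e\circ i=\pi^*\circ i_{F_e}.
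\]
The map on the right is an iteration map of $(\P,\Psi)$. By (H3), $k^*\circ\rho\leq k^*\circ\pi$ on the ordinals. So $\rho$ and $\pi$ agree on the ordinals, and hence everywhere. This holds for both values of $e$, and $\tau$ is injective.
\end{proof}

\begin{claim}\label{claim:window}
$\pi_0\rest i(\kappa)=\pi_1\rest i(\kappa)$.
\end{claim}

\begin{proof}
Let $\eta<\kappa$ be the supremum of $\omega$ and the Woodin cardinals of $\P$ below $\kappa$. A measurable Woodin cardinal is a limit of Woodin cardinals, so $\kappa$ is not Woodin. Put $\theta_0=i(\eta^{++})$ and $\theta_1=i(\kappa^{++})$, with the successors computed in $\P$. By Claim \ref{claim:DJ}, $\pi_0$ and $\pi_1$ send $\eta,\theta_0,\theta_1$ to the same ordinals $\eta^*,\theta_0^*,\theta_1^*$. By elementarity,
\begin{equation}\label{eq:nowoodin}
\R\text{ has no Woodin cardinals in }(\eta^*,\theta_1^*].
\end{equation}

Let $\alpha_e=\alpha(\U_e,\theta_0)$ and $\beta_e=\alpha(\U_e,\theta_1)$. The map $i$ is the identity on $\P|\kappa$, so $\pi_0$ and $\pi_1$ agree on $\wp(\theta_0)^\Q$. By (B), the model of $\U_0$ at $\alpha_0$ and the model of $\U_1$ at $\alpha_1$ are the same model $\Q'$, and the two branch embeddings from $\Q$ to $\Q'$ are equal.

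We next show that the part of $\U_e$ from $\alpha_e$ to $\beta_e$ is a tree on $\Q'$. Let $E=E_\gamma^{\U_e}$, where $\alpha_e\leq\gamma<\beta_e$. Write $\mu=\crt(E)$ and $\lambda_E=i_E(\mu)$. By (A), $\theta_0^*<\lh(E)\leq\theta_1^*$. The ordinals $\mu$ and $\lambda_E$ are limit cardinals of $\R$, and $\lambda_E$ is the cardinal predecessor of $\lh(E)$ in $\R$. So $\theta_0^*<\lambda_E<\theta_1^*$. By coherence, $\R|\mu\prec\R|\lambda_E$.

Suppose that $\mu\leq\theta_0^*$. Then $\mu\leq\eta^*$. So either $\mu$ is a limit of Woodin cardinals of $\R$, or $\R$ has a Woodin cardinal in $[\mu,\eta^*]$. Since $\R|\mu\prec\R|\lambda_E$, the second alternative implies the first, and the first implies that $\lambda_E$ is a limit of Woodin cardinals of $\R$. This contradicts \eqref{eq:nowoodin}. Hence $\mu>\theta_0^*$, and by (A) the extender $E^+$ is applied to a model with index at least $\alpha_e$.

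We now have two trees on $\Q'$, and we show by induction that they are equal. Suppose that they agree up to and including some node. By (A), whether this node ends the tree depends only on whether its model agrees with $\R$ past $\theta_1^*$. If it does not end the tree, then by \eqref{eq:determined} both trees use the same extender next, and the rules for normal trees give the same next model.

Suppose that they have a common initial segment $\mathcal T$ of limit length, and choose different branches $b$ and $c$ through it. Then $\theta_0^*<\delta(\mathcal T)\leq\theta_1^*$, and the common part model is $\R|\delta(\mathcal T)$. Every subset of $\delta(\mathcal T)$ in $\R$ lies in $\M_b\cap\M_c$. By the branch uniqueness theorem, $\delta(\mathcal T)$ is Woodin in $\R$. This again contradicts \eqref{eq:nowoodin}.

It follows that $i^{\U_0}_{0,\beta_0}=i^{\U_1}_{0,\beta_1}$. By (B), $\pi_0\rest\theta_1=\pi_1\rest\theta_1$.
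\end{proof}

This proves the lemma.
\end{proof}

For an extender $F$ with critical point $\kappa$, and $z\in i_F(\kappa)^\omega$, define the \emph{type} of $(F,z)$ to be the tower
\[
\mathrm{tp}(F,z)=\la F_{z\rest n}:n<\omega\ra,\qquad\text{where }F_s=\{X\in\wp(\kappa^{<\omega})^\P:s\in i_F(X)\}.
\]
When $\kappa$ is not a limit of Woodin cardinals, the type decides membership in every universally Baire set.

\begin{lemma}\label{lem:type}
Let $\kappa$, $F_e$ and $N_e$ be as in Lemma \ref{lem:unique}. Let $W\subseteq\xi^\omega$ be universally Baire in $\P$, where $\xi\geq\kappa$. Suppose that $z_e\in i_{F_e}(\kappa)^\omega\cap N_e$ for $e<2$, and that $\mathrm{tp}(F_0,z_0)=\mathrm{tp}(F_1,z_1)$. Then
\[
z_0\in i_{F_0}(W)\iff z_1\in i_{F_1}(W).
\]
\end{lemma}

\begin{proof}
Let $i:\P\to\Q$ be the ultrapower by the common type, and let $k_e:\Q\to N_e$ be the factor maps. Let $\bar z\in i(\kappa)^\omega$ be the sequence of ordinals represented by the coordinate functions, so that $k_e\circ\bar z=z_e$. By Lemma \ref{lem:unique}, $k_0$ and $k_1$ give the same pullback strategy $\Lambda$ for $\Q$.

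Let $\nu>\xi$ be Woodin in $\P$, and let $(T,S)\in\P$ be a $\nu$-absolutely complementing pair for $W$. Use $\Lambda$ to carry out a genericity iteration $\ell:\Q\to\Q^*$, above $i(\kappa)$, that makes $\bar z$ generic for the extender algebra of $\Q^*$ at $\ell(i(\nu))$. Then $\bar z$ belongs to $p[\ell(i(T))]$ or to $p[\ell(i(S))]$. By symmetry, assume the former.

Fix $e<2$. Since $\Lambda$ is the $k_e$-pullback strategy, the iteration copies to an iteration $\ell_e:N_e\to N_e^*$ with $N_e^*$ wellfounded. The copy map $k_e^*:\Q^*\to N_e^*$ satisfies $k_e^*\circ\ell=\ell_e\circ k_e$. As $\ell\circ\bar z=\bar z$, applying $k_e^*$ pointwise to a branch of $\ell(i(T))$ shows that
\[
\ell_e\circ z_e\in p[\ell_e(i_{F_e}(T))].
\]
If $z_e$ belonged to $p[i_{F_e}(S)]$, then $\ell_e\circ z_e$ would also belong to $p[\ell_e(i_{F_e}(S))]$, which is impossible. So $z_e\in i_{F_e}(W)$ for both values of $e$.
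\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
We again write $V$ for the universe of $\P$, and let $j:V[g]\to M$ be the generic embedding. Let $\bP\in V_\nu$ be the poset for $g$.

By Lemma \ref{lem:tower}, every set in $\Gamma^\infty_{g*G}$ is $[f]_G$ for some $f\in V_\delta[g]$. So $\delta$ many $\bP*\dot\bQ_{<\delta}$-names suffice to name all of these sets. By Lemma \ref{lem:code}, there is $W\in\Hom^\delta_\infty$ in $V$ such that every set in $\Gamma^\infty_{g*G}$ has the form $W_{g*G}(\sigma)$. Let $(T,S)\in V$ be a $\delta$-absolutely complementing pair for $W$.

Work in $V$, and note that $W\subseteq V_\delta$. Choose $\kappa<\delta$ that is ${<}\delta$-strong with respect to $W$ and greater than the supremum of the Woodin cardinals below $\delta$. Call $(F,\beta)\in V_\delta$ \emph{suitable} if $F$ is an extender of $\P$ with critical point $\kappa$, $\beta\leq i_F(\kappa)$ is inaccessible, $V_\beta\subseteq\Ult(V,F)$, and $i_F(W)\cap V_\beta=W\cap V_\beta$. There are suitable pairs with $\beta$ arbitrarily large below $\delta$.

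Let $Z$ be the set of $\kappa$-complete measures on $\kappa^{<\omega}$. Let $T_0$ be the tree of attempts to build
\begin{itemize}
\item a sequence $t\in Z^\omega$,
\item a suitable pair $(F,\beta)$ and a sequence $z\in\beta^\omega$ with $\mathrm{tp}(F,z)=t$, and
\item a witness that $z\in p[T]$.
\end{itemize}
We regard $T_0$ as a tree on $Z\times\mathrm{Ord}$ whose first coordinate is $t$. Define $T_1$ in the same way, with $S$ in place of $T$.

These trees have disjoint projections. Otherwise there would be, in $V$, suitable pairs $(F_e,\beta_e)$ and sequences $z_e\in\beta_e^\omega$ such that $\mathrm{tp}(F_0,z_0)=\mathrm{tp}(F_1,z_1)$, $z_0\in W$ and $z_1\notin W$. By suitability, $z_e\in\Ult(V,F_e)$, $z_0\in i_{F_0}(W)$ and $z_1\notin i_{F_1}(W)$. This contradicts Lemma \ref{lem:type}.

By (II) and Lemma \ref{lem:local}, $V[g]$ satisfies $\Hom^\omega_\gamma=\Gamma^\infty$ for every inaccessible $\gamma\in(\nu,\delta)$. So Lemma \ref{lem:sep} applies in $V[g]$, and gives a set $U$ that separates $p[T_0]$ from $p[T_1]$ in $V[g*G]$. Identifying the countable set $Z$ with $\omega$ in $M$, we have $U\in j(\Gamma^\infty_g)$.

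Now let $A=W_{g*G}(\sigma)$ be any set in $\Gamma^\infty_{g*G}$. The range of $\sigma$ is bounded in $\delta$, so there is a suitable pair $(F,\beta)$ with $\ran(\sigma)\subseteq\beta$. The map $x\mapsto\mathrm{tp}(F,\sigma_x)$ is continuous. It sends $A$ into $p[T_0]$, and the complement of $A$ into $p[T_1]$. Hence it reduces $A$ to $U$.

Thus every set in $\Gamma^\infty_{g*G}$ is Wadge reducible to $U$. By diagonalization, some set that is projective in $U$ is not Wadge reducible to $U$. Since $\Gamma^\infty_{g*G}$ is projectively closed, $U\notin\Gamma^\infty_{g*G}$. Together with Lemma \ref{lem:tower}, this gives the strict inclusion.

For the last sentence of the theorem, take $\nu$ to be any Woodin cardinal above the rank of the forcing, and $\delta$ to be the next Woodin cardinal.
\end{proof}

\section{Questions}\label{sec:questions}

Corollary \ref{cor:con} gives Tower Sealing at one Woodin cardinal. We have not determined the consistency strength of Tower Sealing at all Woodin cardinals simultaneously. By Theorem \ref{thm:fail}, that statement cannot be obtained by set forcing over a hod mouse. Even Tower Sealing at two Woodin cardinals above the forcing requires the mouse to have a Woodin limit of Woodin cardinals.

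\begin{question}
Suppose that Tower Sealing holds at every Woodin cardinal. Must there be an inner model with a Woodin limit of Woodin cardinals?
\end{question}

We also do not know whether the reflection assumed in Theorem \ref{thm:reflect} is necessary.

\begin{question}
Suppose that $g$ is ${<}\delta$-generic over a hod mouse $\P$, and that Tower Sealing holds at $\delta$ in $\P[g]$. Must there be $\kappa<\omega_1^{\P[g]}$ such that $\P|\delta\models$ ``$\kappa$ reflects the class of strong cardinals''?
\end{question}

\end{document}
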